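\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\cL}{{\cal L}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The Fuzzy Onion: Alignment of Layers and the Loss of Uniform Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fuzzy onion is a matrix model of a three-dimensional quantum space made of $M$ concentric fuzzy spheres. Simulations of the quartic scalar field theory with $M\le 20$ show that the layers align and find a uniformly ordered phase. Here, we study the large $M$ limit analytically. We prove that the alignment persists for all fixed couplings, while the uniformly ordered phase disappears for all of them. At weak coupling, uniform order is lost when the quartic coupling is of order $1/M$. We bound this transition explicitly from both sides and prove that, far beyond it, the eigenvalues split evenly between the two potential wells.
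\end{abstract}

\section{Introduction}

One way to learn what a quantum structure of space does to physics is to put a simple field theory on such a space and compare its phases with the usual ones. On the fuzzy sphere \cite{Hoppe,Madore}, the quartic scalar theory has a nonuniformly ordered phase in addition to the disordered and the uniformly ordered one. Its phase diagram has been explored by simulations and by approximate matrix models \cite{Martin,KOC,Tekel}.

The fuzzy onion \cite{KT} carries this construction to three dimensions by joining fuzzy spheres of growing size with a radial derivative. The initial study \cite{KTH} reported two effects in simulations with eight and ten layers. The radial term aligns the fields on neighbouring layers, and a uniformly ordered configuration decayed in a cascade that started at the outermost layer. The large size limit and the coexistence of phases were left open. The most detailed later work known to us is the numerical study \cite{HKT} with ten and twenty layers. It finds that the layers usually share one phase and fits the boundary of the uniformly ordered phase by $|b|=k_1+k_2\sqrt c$, where $b$ and $c$ are the quadratic and quartic couplings.

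In this report, we give proofs that hold for arbitrarily many layers. The alignment turns out to be a property of the model at all couplings. The uniformly ordered phase is a finite size effect, and its boundary moves to $c=0$ as $1/M$. The reason is that a domain wall costs an action proportional to its area, while it makes the matrix elements connecting the two domains lighter, which lowers the free energy in proportion to the volume. That fluctuations can replace uniform order by stripes was predicted for Moyal spaces by Gubser and Sondhi \cite{GS} in a self-consistent approximation, and the matrix elements in question are the string modes of \cite{ST}. Our contribution is to control this effect without approximations and to locate the transition on the onion.

\section{The fuzzy sphere and the fuzzy onion}

Let us first fix the notation. A field on the fuzzy sphere is a Hermitian $N\times N$ matrix $\Phi$. We write
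\[
\tau(\Phi)=\tfrac1N\tr\Phi,\qquad \|\Phi\|_p=\tau(|\Phi|^p)^{1/p},\qquad \cL\Phi=[L_i,[L_i,\Phi]],\qquad \Lambda=\cL/N^2,
\]
where $L_i$ are the generators of spin $(N-1)/2$. The harmonics $Y_{lm}$, $l<N$, are orthonormal with respect to $\tau$ and carry the standard phases. The map $\cU$ to the next layer keeps the expansion coefficients $c_{lm}$ and sets the new ones to zero, and $\cD$ is its adjoint. This is the normalisation in which $\cU1=1$ and the Laplace operator is symmetric.

A field on the onion is a sequence $\Psi=(\Phi_1,\dots,\Phi_M)$, with $\Phi_0=\Phi_{M+1}=0$. The scalar product, the number of modes and the volume average are
\[
(\Psi,\Psi')=\sum_N N^2\tau(\Phi_N\Phi'_N),\qquad d=\sum_{N=1}^M N^2,\qquad \overline f=\frac1d\sum_N N^2f_N ,
\]
and $\|\Psi\|^2=(\Psi,\Psi)$. With $\lambda$ the distance between layers, the operator $K=-\lambda^2\Delta$ of \cite{KT,KTH} is
\begin{equation}\label{K}
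(K\Psi)_N=(2+\Lambda)\Phi_N-J_N,\qquad J_N=\frac{N-1}{N}\,\cU\Phi_{N-1}+\frac{N+1}{N}\,\cD\Phi_{N+1},
\end{equation}
so that
\begin{equation}\label{form}
(\Psi,K\Psi)=\sum_{N=1}^M\Big[N(N+1)\|\Phi_{N+1}-\cU\Phi_N\|_2^2+\tau(\Phi_N\cL\Phi_N)\Big].
\end{equation}
The numbers $u_N=Nc^{(N)}_{lm}$ are orthonormal coordinates. For fixed $(l,m)$, the operator $K$ acts on them as $2u_N-u_{N+1}-u_{N-1}+l(l+1)u_N/N^2$, with $l<N\le M$ and Dirichlet ends. Hence $0<K\le5$. We extend such operators to complex matrices when convenient, and denote left and right multiplication by $A$ by $\mathsf L_A$ and $\mathsf R_A$.

It helps to compare $\cU$ with a map that preserves positivity. We realise layer $N$ on the states of two oscillators with $n_1+n_2=N-1$ and set
\[
\Gamma\Phi=\frac1N\sum_{\alpha=1,2}a_\alpha^\dagger\Phi a_\alpha .
\]
This is the hopping term of the Laplace operator of \cite{GP}. It preserves positivity, the unit matrix and $\tau$.

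\begin{lemma}\label{gamma}
We have $\Gamma=\cU\,\big(1-\cL/(N(N+1))\big)^{1/2}$. If $z=\mathsf L_{L_3}$ and $K_I$ is the restriction of $K$ to a set of layers of size at most $n$, then $\|[z,K_I]\|\le C\sqrt n$.
\end{lemma}

\begin{proof}
The adjoint with respect to $\tau$ is $\Gamma^\dagger\Phi=(N+1)^{-1}\sum a_\alpha\Phi a_\alpha^\dagger$. The oscillator algebra gives
\[
N(N+1)\Gamma^\dagger\Gamma\Phi=\tfrac12(N+1)^2\Phi+2L_i\Phi L_i=N(N+1)\Phi-\cL\Phi .
\]
The map $\Gamma$ commutes with rotations. It also preserves nonnegativity of matrix entries, so it sends $L_+^l$ to a positive multiple of $L_+^l$. This proves the formula.

From $\cL=\frac12(N^2-1)-2\sum_i\mathsf L_{L_i}\mathsf R_{L_i}$ we get $\|[z,\Lambda]\|\le C$. Next, $[z,\Gamma]\Phi=(a_1^\dagger\Phi a_1-a_2^\dagger\Phi a_2)/2N$, so $\|[z,\Gamma]\|\le1$. Let ${\cal M}$ be the self-adjoint operator on layers $N$ and $N+1$ with off-diagonal blocks $\Gamma,\Gamma^\dagger$. Its nonzero eigenvalues have modulus at least $\sqrt{2/(N+1)}\ge N^{-1/2}$. If $f$ is smooth, odd and equal to $1$ on $[1,\infty)$, then $f(\sqrt N{\cal M})$ has blocks $\cU,\cD$. The Fourier representation of $f'$ and the bound $\|[z,e^{it{\cal M}}]\|\le|t|\,\|[z,{\cal M}]\|$ give $\|[z,f(\sqrt N{\cal M})]\|\le C\sqrt N$.
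\end{proof}

We also need the least possible cost of a domain wall on one layer. The following inequality is a spherical counterpart of the Bogomolny bound for projectors on the plane \cite{GHS}; for rank one it is the known minimising property of coherent states \cite{SV}. The proof uses the spin projector familiar from the Bott index \cite{HL}.

\begin{lemma}\label{iso}
If $\Omega$ is Hermitian and $\Omega^2=1$, then $\tau(\Omega\cL\Omega)\ge N\big(1-\tau(\Omega)^2\big)$.
\end{lemma}

\begin{proof}
Write $\Omega=1-2P$ with $P$ of rank $r$. On $\mathbb C^N\otimes\mathbb C^2$ we have $\sigma_iL_i=N\Pi-(N+1)/2$, where $\Pi$ projects on the larger total spin. Let $x_i\in[0,1]$ be the eigenvalues of $(P\otimes1)\Pi(P\otimes1)$. Then
\[
\tr(P\cL P)=\tfrac12N^2\tr\big|[\Pi,P\otimes1]\big|^2=N^2\sum_ix_i(1-x_i),\qquad \sum_ix_i=r+\frac rN .
\]
The periodic extension of $x(1-x)$ from $[0,1]$ is subadditive, by concavity and the symmetry $x\to1-x$. Therefore $\tr(P\cL P)\ge r(N-r)$, which is the claim.
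\end{proof}

\section{Scalar field theory}

After a constant rescaling of the field, the action of \cite{KTH} becomes
\begin{equation}\label{action}
S[\Psi]=(\Psi,K\Psi)+\sum_NN^2\,\tau\big(b\,\Phi_N^2+c\,\Phi_N^4\big).
\end{equation}
If $a,b_0,c_0$ are the couplings used there, then $b=2\lambda^2b_0/a$ and $c=\lambda c_0/\pi a^2$. Probabilities $\Prob$ and mean values $\langle\cdot\rangle$ refer to the weight $e^{-S}d\Psi$. We describe a layer by
\[
m_N=\tau(\sgn\Phi_N),
\]
with $\sgn0=1$. All eigenvalues lie in the same well when $|m_N|=1$, and they are evenly split when $m_N=0$.

We ask two questions. Do the alignment and the uniform order survive when layers are added at fixed couplings? If not, how must the couplings scale with $M$ to keep them? The answer to the first question is the following.

\begin{theorem}\label{fixed}
Let $b\in\mathbb R$ and $c>0$. There are $\eta,\kappa>0$ and integers $\nu,N_0$, depending only on $b$ and $c$, such that for all $N\ge N_0$:
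\begin{itemize}
\item[(a)] if $M>N$, then $\Prob\big(\tau(\Phi_NJ_N)\le\eta\big)\le e^{-\kappa N^2}$;
\item[(b)] if $M\ge N+\nu-1$, then $\Prob\Big(\frac1\nu\sum_{n=N}^{N+\nu-1}|m_n|\ge1-\eta\Big)\le e^{-\kappa N^2}$.
\end{itemize}
\end{theorem}

Part (a) says that every large inner layer is aligned with its neighbours. Without the radial term, the overlap $\tau(\Phi_NJ_N)$ would be negative half of the time. Part (b) says that no shell of $\nu$ large layers is uniformly ordered, even if a small fraction of exceptional eigenvalues is allowed. The bound is summable in $N$, so uniformly ordered shells are confined to a core whose size does not grow with $M$.

For the second question, we fix $b=-2\mu<0$ and put $X_N=\Phi_N/\sqrt\beta$ with $\beta=\mu/c$, so that the wells are at $\pm1$. Define
\[
h(s)=\int_0^{2\pi}\frac{dk}{2\pi}\log\Big(1+\frac{4\mu}{2-2\cos k+s}\Big)=\arcosh\Big(1+2\mu+\frac s2\Big)-\arcosh\Big(1+\frac s2\Big)
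\]
and
\begin{equation}\label{thresholds}
w=\frac14\int_0^1h(s)\,ds,\qquad \tilde c_-=\frac{\mu^2}{(1+\mu)\,w},\qquad \tilde c_+=\frac{2\mu}{w}.
\end{equation}

\begin{theorem}\label{weak}
Fix $\mu>0$.
\begin{itemize}
\item[(a)] There are $C,M_0$ such that for $M\ge M_0$ and $c\le\mu$, with probability at least $1-e^{-d}$,
\[
\overline{|m_{N+1}-m_N|}\le Cc,\qquad \overline{\|X_{N+1}-\cU X_N\|_2^2}+\overline{\|X_N^2-1\|_2^2}\le C\Big(c+\frac1M\Big).
\]
Differences of layers are summed over $N<M$.
\end{itemize}
Now let $M\to\infty$ and $c\to0$ with $cM\to\tilde c\in[0,\infty]$. The following hold for large $M$ outside events of probability at most $e^{-\kappa M^3}$, where $\kappa>0$ may depend on $\mu,\tilde c,\delta$.
\begin{itemize}
\item[(b)] If $\tilde c<\tilde c_-$, then $|\overline m|>1-\delta$ for any given $\delta>0$.
\item[(c)] If $\tilde c_+<\tilde c<\infty$, then $\overline{m^2}<1-\delta$ for some $\delta>0$.
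\item[(d)] If $\tilde c=\infty$, then $\overline{m^2}<\delta$ for any given $\delta>0$.
\end{itemize}
\end{theorem}

In case (b), the whole onion sits in one well, up to a vanishing fraction of its eigenvalues. In case (d), parts (a) and (d) show that on all but a vanishing fraction of the layers, the eigenvalue distribution of $X_N$ tends to $\frac12(\delta_1+\delta_{-1})$. The two thresholds differ by the factor $2(1+1/\mu)$, and for large $\mu$ they behave as $4\mu/\log\mu$ and $8\mu/\log\mu$.

\subsection{Fixed couplings}

Here the constants depend only on $b$ and $c$, unless stated otherwise. By GUE we mean the Gaussian weight $\exp(-N^2\tau(\Phi^2)/2)$. We use one standard fact about it.

\medskip\noindent
(F) \emph{For every $A$ there is $\epsilon>0$ such that, for large $N$, the GUE probability of having at least half of the eigenvalues in $[-\epsilon,\epsilon]$ is at most $e^{-AN^2}$.}

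\medskip\noindent
This follows from the large deviation principle at speed $N^2$ for the eigenvalue distribution \cite{BG}, whose rate function has compact level sets and is infinite on measures with an atom.

\begin{lemma}\label{moments}
There is $C_0$ such that, for all $M$ and $N\le M$:
\begin{itemize}
\item[(i)] $\Prob(\tau(\Phi_N^4)>C_0)\le e^{-N^2}$.
\item[(ii)] Outside an event of probability $2e^{-(N-1)^2}$ determined by the other layers, the conditional law of $\Phi_N$ has density at most $e^{C_0N^2}$ with respect to GUE.
\item[(iii)] For every $\delta>0$ there are $R,\kappa>0$ such that $\Prob\big(\tau((|\Phi_N|-R)_+^4)>\delta\big)\le e^{-\kappa N^2}$ for large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Given the other layers, $\Phi=\Phi_N$ has the weight $\exp(-S_0+2N^2\tau(J\Phi))$, where $J=J_N$ and $S_0=N^2\tau(\Phi(2+\Lambda)\Phi+b\Phi^2+c\Phi^4)$. Jensen's inequality with respect to GUE bounds its normalisation from below. The density with respect to GUE is therefore at most
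\begin{equation}\label{density}
\exp\Big[N^2\Big(C+\|J\|_2^2-\frac c2\tau(\Phi^4)\Big)\Big].
\end{equation}
Moreover,
\[
N^2\|J\|_2^2\le2\sum_{n=N\pm1}n^2\tau(\Phi_n^2)\le CN^2+\frac c{20}\sum_{n=N\pm1}n^2\tau(\Phi_n^4).
\]
Let $u=\max_nn^{-2}\log\langle\exp(\frac c2n^2\tau(\Phi_n^4))\rangle$, which is finite. These two bounds and H\"older's inequality give $u\le C+\frac25u$. So $u\le C$, and (i) follows. If (i) holds on the neighbouring layers, then $\|J\|_2\le C$, and (ii) follows from \eqref{density}.

For (iii), fix such a $J$ and let $f(x)=(|x|-R)_+^4\le x^6/R^2$. Replace the potential by $V_t=bx^2+cx^4-tf$ with $0\le t\le c/2$. Integration by parts along the vector field $\Phi^3$ gives
\[
\big\langle\tau\big(\Phi^3(V_t'(\Phi)+2(2+\Lambda)\Phi-2J)\big)\big\rangle_t=\big\langle2\tau(\Phi^2)+\tau(\Phi)^2\big\rangle_t .
\]
Since $x^3V_t'\ge2cx^6-2|b|x^4$, H\"older's inequality gives $\langle\tau(\Phi^6)\rangle_t\le C$, uniformly in $t$ and $R$. Integrating over $t$, we get $\log\langle\exp(\frac c2N^2\tau f(\Phi))\rangle_0\le CN^2/R^2$. Markov's inequality with large $R$ finishes the proof.
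\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}(a)]
If $\Phi_{N+1}$ is a GUE matrix, then so is $\frac{N+1}N\cD\Phi_{N+1}$. Shifting a centred Gaussian vector cannot increase the probability of a symmetric convex set \cite{Anderson}. Hence (F) and Lemma \ref{moments}(ii), applied to layer $N+1$, give an $\epsilon>0$ such that $\|J_N\|_1\ge\epsilon$ with probability at least $1-3e^{-N^2}$.

Fix such a $J$ and let $e^{N^2F}$ be the mean of $e^{2N^2\tau(J\Phi)}$ in the weight $e^{-S_0}$. Shift $\Phi$ by $s\sgn J$ with $0<s\le1$ and use Jensen's inequality. Terms odd in $\Phi$ drop out, and the mean of $\tau(\Phi^2)$ is bounded by \eqref{density} with $J=0$. This gives $F\ge2s\epsilon-Cs^2$, which is at least some $3\eta>0$ for a suitable $s$. Finally,
\[
\Prob\big(\tau(\Phi J)\le\eta\,\big|\,J\big)\le e^{2\eta N^2}\big\langle e^{-2N^2\tau(J\Phi)}\,\big|\,J\big\rangle=e^{N^2(2\eta-F)}\le e^{-\eta N^2}.\qedhere
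\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}(b)]
We construct a change of variables that lowers the action of uniformly ordered configurations. Let $I=\{N,\dots,N+\nu-1\}$, with $N$ large compared with $\nu$. Let $\chi$ be the $2\pi$-periodic indicator of $[0,\pi)$ and put
\[
P_\theta=\chi(\theta+L_3/\ell),\qquad \ell=N^{3/4}.
\]
On layer $n\in I$, this projector has rank $n/2+O(\ell)$. In the corresponding block decomposition, define
\[
T_\theta:\ \Phi_n=\begin{pmatrix}A_1&B\\B^\dagger&A_2\end{pmatrix}\mapsto\begin{pmatrix}A_1&B\\B^\dagger&-A_2\end{pmatrix},\qquad A_2=P_\theta\Phi_nP_\theta ,
\]
and leave the layers outside $I$ unchanged. The map $T_\theta$ is orthogonal, so $\langle e^{S-S\circ T_\theta}\rangle=1$ and
\begin{equation}\label{markov}
\Prob\big(S-S\circ T_\theta\ge N^2\big)\le e^{-N^2}.
\end{equation}
Only one term of $\tr\Phi^4$ is odd in $A_2$, and the potential decreases by exactly
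\begin{equation}\label{gain}
8c\sum_{n\in I}n^2\,\tau(A_1BA_2B^\dagger).
\end{equation}
Let ${\cal G}$ be the event that $\tau(\Phi_n^4)\le C_0$ and $\tau((|\Phi_n|-R)_+^4)\le\delta$ for $N-1\le n\le N+\nu$. The constants $\delta$ and $R$ are chosen below.

\emph{The kinetic term.} On ${\cal G}$, the terms joining $I$ to the other layers change by at most $C_1N^2$, with $C_1$ independent of $\nu$. Inside $I$ we have $T_\theta=1-2\Pi_\theta$ with $\Pi_\theta=\mathsf L_{P_\theta}\mathsf R_{P_\theta}$, and the change is at most $2\|[K_I,\Pi_\theta]\Psi_I\|\,\|\Psi_I\|$. Both $K_I$ and $z$ preserve the eigenspaces of $[L_3,\cdot\,]$. On each of them, $\Pi_\theta$ is the indicator of an arc evaluated at $\theta+z/\ell$, and its $k$-th Fourier coefficient is at most $1/\pi|k|$. Parseval's identity and Lemma \ref{gamma} give
\[
\int\frac{d\theta}{2\pi}\|[K_I,\Pi_\theta]\Psi_I\|^2\le C\sum_{k\ne0}\frac1{k^2}\min\Big(1,\frac{k^2N}{\ell^2}\Big)\|\Psi_I\|^2\le CN^{-1/4}\|\Psi_I\|^2 .
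\]
So for each $\Psi\in{\cal G}$ and at least half of the angles $\theta$, the kinetic term changes by at most $(C_1+1)N^2$.

\emph{The potential term.} Put $g_n=\tau(|A_1|B|A_2|B^\dagger)$. Under GUE, the three blocks are independent. By (F), we may assume that at least half of the eigenvalues of each $A_i$ exceed $\epsilon$ in modulus. In their eigenbases, $g_n$ is then at least $\epsilon^2/n^2$ times a sum of $n^2/36$ or more independent unit exponential variables. For small $\epsilon$, this sum is below $\epsilon n^2$ with probability at most $(36e\epsilon)^{n^2/36}$. Lemma \ref{moments}(ii) now gives a $g>0$, independent of $\nu$ and $\theta$, with
\begin{equation}\label{small}
\Prob(g_n\le g)\le3e^{-(n-1)^2}.
\end{equation}
Let $\Phi_n^-$ be the spectral part of $\Phi_n$ with the minority sign. By interlacing, the part of $A_i$ with that sign has $4$-norm at most $\|\Phi_n^-\|_4$. On ${\cal G}$, H\"older's inequality therefore gives
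\[
\tau(A_1BA_2B^\dagger)\ge g_n-4C_0^{3/4}\|\Phi_n^-\|_4,\qquad \|\Phi_n^-\|_4\le R(1-|m_n|)^{1/4}+\delta^{1/4}.
\]
Choose $\delta$, then $R$ from Lemma \ref{moments}(iii), and then $\eta$, so that $16C_0^{3/4}(R\eta^{1/4}+\delta^{1/4})\le g/2$. Suppose that the event in (b) and ${\cal G}$ occur and that all $g_n>g$. Using $N\le n\le2N$ and the concavity of $x^{1/4}$, we find that \eqref{gain} is at least $4cg\nu N^2$.

We now fix $\nu$ with $4cg\nu\ge C_1+2$. For a configuration in ${\cal G}$ and in the event of (b), at least half of the angles give either $S-S\circ T_\theta\ge N^2$ or $g_n\le g$ for some $n\in I$. We average over $\theta$ and use \eqref{markov} and \eqref{small}. The probability in (b) is then at most $\Prob({\cal G}^c)+2e^{-N^2}+6\nu e^{-(N-1)^2}$, and Lemma \ref{moments} bounds the first term.
\end{proof}

\subsection{Weak coupling: the classical energy}

From now on, $M$ is large and the constants depend on $\mu$. Up to an additive constant, $S=\beta E$ with
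\[
E(X)=(X,KX)+\mu\|X^2-1\|^2 .
\]
Because of the boundary condition, the minimum is not at $X=1$. We look for a solution $X_N=\varphi_N1$ of $K\varphi=2\mu\varphi(1-\varphi^2)$. The constant $1$ is a supersolution. For $\psi_N=\frac12(1-e^{-\theta(M+1-N)})$ we have
\[
(K\psi)_N=e^{-\theta(M+1-N)}\Big(\cosh\theta-1+\frac{\sinh\theta}N\Big),\qquad 2\mu\psi_N(1-\psi_N^2)\ge\frac34\mu(1-e^{-\theta}).
\]
So $\psi$ is a subsolution for a small fixed $\theta$ and all large $M$. The iteration $\varphi\mapsto(K+4\mu)^{-1}2\mu\varphi(3-\varphi^2)$ is monotone on scalar sequences with values in $[0,1]$. It yields a solution with $C^{-1}\le\varphi_N\le1$.

We substitute $X_N=\varphi_N\Xi_N$, as in \cite{LM}. Expanding the squares and using the equation for $\varphi$, we obtain
\begin{align}\label{excess}
\cE(X):=E(X)-E(\varphi)&=\sum_{N<M}N(N+1)\varphi_N\varphi_{N+1}\|\Xi_{N+1}-\cU\Xi_N\|_2^2\nonumber\\
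&\quad+\sum_NN^2\varphi_N^2\Big[\tau(\Xi_N\Lambda\Xi_N)+\mu\varphi_N^2\|\Xi_N^2-1\|_2^2\Big].
\end{align}
Thus $\varphi$ is a global minimum and $E(\varphi)\le E(1)=M(M+1)$. In particular, $\overline{(1-\varphi^2)^2}\le C/M$.

\begin{lemma}\label{walls}
For every $X$, with $\Omega=\sgn X$,
\begin{gather}
\cE\ge\sum_N\frac{\mu\varphi_N^4}{1+\mu\varphi_N^2}\,N(1-m_N^2),\label{w1}\\
\sum_N\tau(\Omega_N\cL\Omega_N)+\sum_{N<M}N^2\big(1-\tau(\Omega_{N+1}\Gamma\Omega_N)\big)\le C\cE,\label{w2}\\
\sum_{N<M}N^2|m_{N+1}-m_N|\le C\cE,\qquad 1-|\overline m|\le C\cE/M^2.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\Xi_N^2-1\|_2\ge\|\Xi_N-\Omega_N\|_2$. Insert this in the second line of \eqref{excess} and minimise mode by mode at fixed $\Omega$, using $\Lambda\le1$. The $N$-th term is at least $\mu\varphi_N^4(1+\mu\varphi_N^2)^{-1}\tau(\Omega_N\cL\Omega_N)$. This bounds the first sum in \eqref{w2}, and Lemma \ref{iso} gives \eqref{w1}.

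The triangle inequality gives $\sum_{N<M} N^2\|\Omega_{N+1}-\cU\Omega_N\|_2^2\le C\cE$. By Lemma \ref{gamma} and $1-\sqrt{1-x}\le x$,
\[
1-\tau(\Omega_{N+1}\Gamma\Omega_N)\le\frac12\|\Omega_{N+1}-\cU\Omega_N\|_2^2+\frac{\big[\tau(\Omega_N\cL\Omega_N)\,\tau(\Omega_{N+1}\cL\Omega_{N+1})\big]^{1/2}}{N(N+1)} ,
\]
which proves \eqref{w2}.

Since $-1\le\Gamma\Omega_N\le1$, both traces $\tau((1\mp\Omega_{N+1})(1\pm\Gamma\Omega_N))$ are nonnegative. Hence $|m_{N+1}-m_N|\le1-\tau(\Omega_{N+1}\Gamma\Omega_N)$, and the first part of \eqref{w3} follows. It implies $N^2|m_N-m_M|\le C\cE$. With $\sigma=\sgn m_M$, we have $1-\sigma m_N\le1-m_N^2+2|m_N-m_M|$. Summing with the weights $N^2$ and using \eqref{w1} gives the second part.
\end{proof}

\begin{lemma}\label{apriori}
There is $C_2$ such that $\Prob(\beta\cE>C_2d)\le e^{-d}$ for all $\beta\ge1$.
\end{lemma}

\begin{proof}
We integrate in orthonormal coordinates and put $Z=\int e^{-\beta\cE}dX$. If $X-\varphi$ consists of independent GUE matrices divided by $\sqrt\beta$, the mean of $\cE$ is at most $Cd/\beta$. Jensen's inequality gives $Z\ge(C\beta)^{-d/2}$.

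For an upper bound, we keep in \eqref{excess} only the angular energy of the modes with $l\ge1$, the radial energy of the modes with $l=0$ and the potential of the first layer. The integral can then be done variable by variable. Since $\prod_{l=1}^{N-1}(N/l)^{2l+1}\le C^{N^2}$, we get $\int e^{-\beta\cE/2}dX\le(C/\beta)^{d/2}$. Thus $\langle e^{\beta\cE/2}\rangle\le C^d$, and Markov's inequality applies.
\end{proof}

Theorem \ref{weak}(a) follows from Lemma \ref{apriori}, together with \eqref{form}, \eqref{w3} and $E(\varphi)\le M(M+1)$. Lemma \ref{apriori} and \eqref{w3} also give $1-|\overline m|\le CcM$, which proves (b) for $\tilde c=0$.

\subsection{Weak coupling: the fluctuations}

It remains to treat $M,\beta\to\infty$ with $\beta=O(M)$. In this regime, $\cE=O(d/\beta)$ implies $E=O(d/\beta)$. We will show that the one-loop approximation is exact up to $o(d)$. Define
\[
Q_Y=K+\mu(\mathsf L_Y+\mathsf R_Y)^2,\qquad {\cal B}_N(A)=\Tr_N\big[\mathsf L_A\mathsf R_A\,h(\Lambda)\big],\qquad W(\Omega)=\frac14\sum_N{\cal B}_N(\Omega_N),
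\]
where $\Tr_N$ is the trace over the $N^2$ modes of layer $N$.

Let $K_{\rm rad}$ be the radial part of $K$. On $n$ sites, its eigenvalues are $2-2\cos(\pi k/(n+1))$. Comparing a sum with an integral, we get $\log\det(1+\epsilon/K_{\rm rad})\le(n+1)\arcosh(1+\epsilon/2)\le2n\sqrt\epsilon$. By the monotonicity of eigenvalues, every $Q\ge K$ satisfies
\begin{equation}\label{reg}
0\le\log\det(Q+\epsilon)-\log\det Q\le2\sqrt\epsilon\,d .
\end{equation}

\begin{lemma}\label{det}
If $E(Y)=O(d/\beta)$ and $\Omega=\sgn Y$, then
\[
\tfrac12\log\det Q_Y=\tfrac14\log\det\big(K(K+4\mu)\big)+W(\Omega)+o(d).
\]
Moreover, $W(\Omega)\ge wd\,\overline{m^2}-o(d)$ and $W(1)=wd+o(d)$.
\end{lemma}

\begin{proof}
By \eqref{reg} and the uniform continuity of $h$, it is enough to prove the formula with $K+\epsilon$ and $h(\cdot+\epsilon)$ for fixed $\epsilon>0$.

For self-adjoint $A$, we have $\|A(K+\epsilon+\mu A^2)^{-1}\|\le(\mu\epsilon)^{-1/2}$. Therefore $\log\det(K+\epsilon+\mu A^2)$ is Lipschitz in $A$ for the Hilbert--Schmidt norm, with constant $2\sqrt{\mu d/\epsilon}$. The Hilbert--Schmidt norms of $\mathsf L_{Y-\Omega}$ and $\mathsf R_{Y-\Omega}$ equal $\|Y-\Omega\|\le\|Y^2-1\|=o(\sqrt d)$. So we may replace $Q_Y$ by
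\[
Q_\Omega=K+4\mu\Pi,\qquad \Pi=\tfrac12(1+\mathsf L_\Omega\mathsf R_\Omega),
\]
where $\Pi$ is a projector.

Call a bounded sequence of operators \emph{slow} if its commutator with $\mathsf L_\Omega$ has Hilbert--Schmidt norm $o(\sqrt d)$. Slow sequences are closed under sums, products, adjoints and continuous functions of self-adjoint elements. On layer $N$, the squared norm of $[\mathsf L_\Omega,\Lambda]$ is at most $C\tau(\Omega_N\cL\Omega_N)$. That of $[\mathsf L_\Omega,\Gamma]$ is at most a constant times
\[
\sum_\alpha\tr\big|\Omega_{N+1}a_\alpha^\dagger-a_\alpha^\dagger\Omega_N\big|^2=2N(N+1)\big(1-\tau(\Omega_{N+1}\Gamma\Omega_N)\big).
\]
By \eqref{w2}, both $\Lambda$ and $\Gamma$ are slow. So is $\Gamma f(\cL/(N(N+1)))$ with $f(x)=\max(1-x,\delta)^{-1/2}$. By Lemma \ref{gamma}, this operator differs from $\cU$ on a fraction $O(\delta)+o(1)$ of the modes, and the difference is bounded uniformly in $\delta$. Letting $\delta\to0$, we see that $\cU$ and $K$ are slow. The same holds with $\mathsf R_\Omega$, so $[\Pi,K]$ has Hilbert--Schmidt norm $o(\sqrt d)$.

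Polynomial approximation of the logarithm now gives
\[
\log\det(Q_\Omega+\epsilon)=\Tr\log(K+\epsilon)+\Tr\big[\Pi F(K)\big]+o(d),\qquad F(y)=\log\Big(1+\frac{4\mu}{y+\epsilon}\Big).
\]
In $\Tr[\mathsf L_\Omega\mathsf R_\Omega F(K)]$, only the blocks of $F(K)$ within one layer contribute. For a polynomial $p$ of degree $r$ and $l+r<N\le M-r$, this block of $p(K)$ acts on $Y_{lm}$ as
\[
\int\frac{dk}{2\pi}\,p\Big(2-2\cos k+\frac{l(l+1)}{N^2}\Big)+O(1/N).
\]
There are only $O(rM^2)$ other modes. We may thus replace the blocks of $F(K)$ by $h(\Lambda+\epsilon)$, and the formula follows.

The quadratic form ${\cal B}_N$ is nonnegative on Hermitian matrices. Indeed, $h(\Lambda+\epsilon)$ is a positive superposition of resolvents $(y+\Lambda)^{-1}$ with $y>0$. Each of them is a convergent power series, with nonnegative coefficients, in ${\cal T}=\sum_i\mathsf L_{L_i}\mathsf R_{L_i}$. Furthermore,
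\begin{equation}\label{words}
\Tr_N\big[\mathsf L_A\mathsf R_A{\cal T}^p\big]=\sum_{i_1,\dots,i_p}\big|\tr(AL_{i_1}\cdots L_{i_p})\big|^2\ge0 .
\end{equation}
By rotation invariance, the unit matrix is ${\cal B}_N$-orthogonal to the traceless matrices. Hence ${\cal B}_N(\Omega_N)\ge m_N^2{\cal B}_N(1)$. Finally,
\[
{\cal B}_N(1)=\sum_{l<N}(2l+1)\,h\big(l(l+1)/N^2\big)=(4w+o(1))N^2 .\qedhere
\]
\end{proof}

To pass from the determinant to the full integral, we use the dual Sudakov inequality \cite{PT}. It states that if $G$ is a centred Gaussian vector with covariance $K^{-1}$, then for any norm $\|\cdot\|_*$ the ellipsoid $(X,KX)\le\rho^2$ can be covered by $\exp[C\rho^2(\mathbb E\|G\|_*)^2/r^2]$ balls of radius $r$, with $C$ universal. Put
\[
Z_0=(\pi/\beta)^{d/2}\det\big(K(K+4\mu)\big)^{-1/4}.
\]

\begin{lemma}\label{oneloop}
(i) If $Y^2\le1$ and $E(Y)=O(d/\beta)$, then
\[
Z\ge Z_0\exp\big[-\beta\cE(Y)-W(\sgn Y)-o(d)\big].
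\]
(ii) For any nonempty events ${\cal A}\subset\{\beta\cE\le C_2d\}$, there are $Y\in{\cal A}$ and a configuration $X$ such that $\overline{(m(X)-m(Y))^2}\to0$ and
\[
\int_{\cal A}e^{-\beta\cE}\le Z_0\exp\big[-\beta\cE(X)-wd\,\overline{m(X)^2}+o(d)\big].
\]
\end{lemma}

\begin{proof}
(i) The part of $E(Y+H)$ that is even in $H$ equals
\[
E(Y)+(H,Q_YH)+2\mu(Y^2-1,H^2)+\mu\|H^2\|^2,
\]
and its third term is not positive. Apply Jensen's inequality with the Gaussian weight $e^{-\beta(H,(Q_Y+\epsilon)H)}$ and $\epsilon=\beta^{-1/4}$. Its covariance is at most $1/(2\beta\epsilon)$. Since $\|H^2\|^2$ is convex, comparison with GUE bounds the mean of $\beta\|H^2\|^2$ by $Cd/(\beta\epsilon^2)=o(d)$. Now use \eqref{reg} and Lemma \ref{det}.

(ii) We use the norm $\|X\|_*=\|X^2\|^{1/2}=(\sum N^2\tau(X_N^4))^{1/4}$. In the sector $(l,m)$, we have
\[
u_N^2\le CN(l+1)^{-1}(u,Ku).
\]
For $l=0$, this is the Cauchy--Schwarz inequality. For $l\ge1$, average the bound $u_N^2\le2u_n^2+2(n-N)\sum_j(u_{j+1}-u_j)^2$ over $N\le n<N+\lceil N/l\rceil$ and use the angular term to control $u_n^2$. Thus the diagonal entries of $K^{-1}$ are at most $CN/(l+1)$, and $\mathbb E\,\tau(G_N^2)\le C$. By rotation invariance, $\mathbb EG_N^2$ is a multiple of the unit matrix. Wick's theorem then gives $\mathbb E\,\tau(G_N^4)\le3\tau((\mathbb EG_N^2)^2)\le C$, so $\mathbb E\|G\|_*\le Cd^{1/4}$.

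On ${\cal A}$ we have $(X,KX)\le Cd/\beta$. Therefore ${\cal A}$ is covered by $\exp(Cd\beta^{-1/4})=e^{o(d)}$ balls of radius $r=d^{1/4}\beta^{-3/8}$ with centres in ${\cal A}$. Let $Y$ be the centre of the ball that contributes most to the integral. For $X'=Y+H$ in this ball, put
\[
q(X')=(X',KX')+\mu\|Y^2-1+YH+HY\|^2 .
\]
This is a quadratic polynomial with quadratic part $Q_Y$, and
\begin{equation}\label{close}
\big|\sqrt q-\sqrt E\big|\le\sqrt\mu\,\|H^2\|\le\sqrt\mu\,r^2=o\big(\sqrt{d/\beta}\big).
\end{equation}
Let $X$ minimise $q$ on the ball. Since $q(X)\le q(Y)=E(Y)$, \eqref{close} gives $E(X)=O(d/\beta)$ and $\beta q(X)=\beta E(X)+o(d)$. The ball is convex, so for every $X'\in{\cal A}$ in it,
\[
\beta E(X')\ge\beta q(X')-o(d)\ge\beta E(X)+\beta\big(X'-X,Q_Y(X'-X)\big)-o(d).
\]
We integrate this Gaussian bound over the whole space and apply Lemma \ref{det} at $Y$. This gives the claim with $m(Y)$ in place of $m(X)$. Finally, $\|X-Y\|^2\le\sqrt d\,r^2=o(d)$, and both $X$ and $Y$ are within $o(\sqrt d)$ of their signs. Hence $\overline{(m(X)-m(Y))^2}\to0$.
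\end{proof}

\subsection{The boundary of the uniformly ordered phase}

We can now prove Theorem \ref{weak}(b)--(d). By Lemma \ref{apriori}, we may intersect every event with $\{\beta\cE\le C_2d\}$. Note that $\beta/M\to\mu/\tilde c$.

\emph{Proof of (b) for $0<\tilde c<\tilde c_-$.} Lemma \ref{oneloop}(i) with $Y=\varphi$ gives $Z\ge Z_0e^{-wd-o(d)}$. In \eqref{w1}, we use $N\ge N^2/M$ and $\overline{(1-\varphi^2)^2}\to0$ to get
\[
\beta\cE\ge\frac{\tilde c_-}{\tilde c}\,wd\,\big(1-\overline{m^2}\big)-o(d).
\]
Lemma \ref{oneloop}(ii) then bounds the probability of $|\overline m|\le1-\delta$ by
\[
\exp\big[-(1-\tilde c/\tilde c_-)\beta\cE(X)+o(d)\big],
\]
where $|\overline{m(X)}|\le1-\delta+o(1)$. By \eqref{w3}, $\beta\cE(X)\ge\kappa M^3$ for some $\kappa>0$. This proves (b).

For the other two parts, we need trial configurations with domain walls. We take $Y_N=\varphi_N\Omega_N$, where $\Omega_N$ is diagonal with entries $\omega(n_1)=\pm1$ and the sequence $\omega$ is the same for all layers. A wall is a value $k$ with $\omega(k)\ne\omega(k-1)$. The diagonal entries of $\Gamma\Omega_N$ are $[k\,\omega(k-1)+(N-k)\,\omega(k)]/N$, and
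\begin{equation}\label{trial}
\tau(\Omega_N\cL\Omega_N)=\frac4N\sum_{\text{walls }k\le N}k(N-k),\qquad N(N+1)\|\Omega_{N+1}-\Gamma\Omega_N\|_2^2=\frac4N\sum_{\text{walls }k\le N}k^2 .
\end{equation}
By Lemma \ref{gamma},
\begin{equation}\label{UG}
N(N+1)\|(\cU-\Gamma)\Omega_N\|_2^2\le\min\Big(\tau(\Omega_N\cL\Omega_N),\ \frac{\|\cL\Omega_N\|_2^2}{N(N+1)}\Big).
\end{equation}
Together with $\varphi_N\le1$, these formulas bound \eqref{excess}.

\emph{Proof of (c).} Take a single wall at $k=\lfloor tM\rfloor$, with $t$ small. For $N\ge k$ we have $\|\cL\Omega_N\|_2^2=8k^2(N-k)^2/N$. Such a layer costs at most $4k$ in angular energy and $24k^2/N$ in radial energy, and the layers with $N<k$ cost nothing. Hence
\[
\beta\cE(Y)\le\frac\mu{\tilde c}\big(4t+O(t^2\log(1/t))\big)M^3+o(d).
\]
Write $\Omega_N=1-2P$, where $P$ has rank $r_N=\min(k,N)$. As $\mathsf L_P\mathsf R_P$ is a projector of rank $r_N^2$,
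\[
{\cal B}_N(\Omega_N)=(1-4r_N/N){\cal B}_N(1)+4{\cal B}_N(P),\qquad {\cal B}_N(P)\le h(0)\,r_N^2 .
\]
Summing over the layers gives $W(\Omega)\le wd-(2wt-O(t^2))M^3+o(d)$. If $\tilde c>2\mu/w$, the gain exceeds the cost for small $t$. Then $Z\ge Z_0e^{-(1-2\delta)wd}$ for some $\delta>0$ and large $M$. By Lemma \ref{oneloop}(ii), the event $\overline{m^2}\ge1-\delta$ has probability at most $e^{-\delta wd+o(d)}+e^{-d}$.

\emph{Proof of (d).} Now $\beta=o(M)$. Choose integers $\ell$ with $\beta\ll\ell\ll M$ and take the stripes $\omega(k)=(-1)^{\lfloor k/\ell\rfloor}$. By \eqref{trial} and \eqref{UG}, $\beta\cE(Y)\le C\beta d/\ell=o(d)$. The diagonal entries of $N^{-p}L_{i_1}\cdots L_{i_p}$ are polynomials in $n_1$ of degree at most $p$, and they are bounded by $1$. Their total variation is thus bounded in terms of $p$. Summation by parts gives
\[
N^{-p}\,\big|\tr(\Omega_NL_{i_1}\cdots L_{i_p})\big|\le C_p\ell .
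\]
Approximating $h$ by polynomials and using \eqref{words}, we get $W(\Omega)=o(d)$. Hence $Z\ge Z_0e^{-o(d)}$. By Lemma \ref{oneloop}(ii), the event $\overline{m^2}\ge\delta$ has probability at most $e^{-\delta wd+o(d)}+e^{-d}$. \qed

\section{Conclusion}

We have studied the scalar field theory on the fuzzy onion with a large number of layers. The alignment of fields observed in \cite{KTH} holds for all couplings, and at weak coupling the numbers of eigenvalues in the two wells align as well. Uniform order, in contrast, is lost for every fixed choice of couplings once the onion is large enough. For the action \eqref{action}, a boundary of the kind fitted in \cite{HKT} must therefore keep moving as layers are added.

At fixed $b<0$, uniform order ends at a value of $cM$ between the two numbers in \eqref{thresholds}. Rescaling $\Phi_N$ by $\sqrt N$ shows that $cN$ is the rescaled quartic coupling of layer $N$ in the fuzzy sphere convention of \cite{KOC}. The transition is thus set by the rescaled coupling of the outermost layer, which gives a precise meaning to the expectation of \cite{KTH} that this layer decides the phase. At weak coupling, uniformly and nonuniformly ordered regions cannot both fill a positive fraction of the volume unless $cM$ stays bounded and is asymptotically at least $\tilde c_-$.

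Several questions remain. We have not determined the exact critical value of $cM$, or whether such coexistence does occur. The constant $\eta$ in Theorem \ref{fixed} is not explicit and may be small; an even split of the eigenvalues is proved only at weak coupling. Our methods also do not locate the boundary between the disordered and the nonuniformly ordered phase, which requires control of the eigenvalue density at the origin.

\end{document}
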